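\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\mFlow}{\bar{\varphi}}
\newcommand{\mTension}{\bar{\theta}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Zs}{Z^{=}}
\newcommand{\Zd}{Z^{\neq}}

\begin{document}

\title{The Number of Flow and Tension Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $d^{(1-o(1))d}$ polynomials of degree $d$ are modular flow polynomials of graphs. Up to a factor $d^{o(d)}$, this is the number of graphs available to produce them. The same estimate holds for the modular tension polynomials of graphs with $d$ edges. Earlier lower bounds were exponential. The proof writes $(1-o(1))d$ edges of a graph into the Taylor expansion of the polynomial at $2$. We also show that the convex hull of the flow polynomials of degree $d$ contains $2^{\Theta(d^2)}$ integer points, so linear bounds on the coefficients cannot come close to characterizing them.
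\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question of which polynomials occur as flow or tension polynomials of graphs. We settle its enumerative form to first order. Let $N_\varphi(d)$ be the number of modular flow polynomials of degree $d$, and let $N_\theta(d)$ be the number of modular tension polynomials of graphs with at most $d$ edges. We show that there are constants $c,C>0$ such that, for all large $d$,
\[
\Big(\frac{c\,d}{\log^8 d}\Big)^{d}\;\le\; N_\varphi(d),\;N_\theta(d)\;\le\;(C\,d)^d
\]
(Theorem~\ref{thm:main}). The upper bound just counts graphs. Thus no description of an arbitrary flow polynomial is asymptotically shorter than a description of a graph. It follows that, at every fixed edge density, connected graphs are as numerous as their chromatic polynomials and their flow polynomials on the logarithmic scale (Corollary~\ref{cor:density}). The count also limits what inequalities can achieve. There are at least $e^{d^2/20}$ monic integer polynomials of degree $d$ that are not flow polynomials, yet satisfy every linear inequality valid for the flow polynomials of that degree (Theorem~\ref{thm:hull}).

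The question goes back to Wilf \cite{Wilf}, who asked which polynomials are chromatic; see \cite{KMR} for a recent account. Most answers have taken the form of necessary conditions. Hersh and Swartz \cite{HS} derived inequalities for chromatic polynomials from convex ear decompositions, and Breuer and Dall \cite{BD} did so for flow and tension polynomials. Further inequalities are due to Dong and Koh \cite{DK}, Huh \cite{Huh}, and Beck and Le\'on \cite{BL}. Much less is known about how many polynomials actually occur. Agol and Krushkal \cite{AK} proved that planar triangulations have exponentially many chromatic polynomials, or equivalently that planar cubic graphs have exponentially many flow polynomials. Miyazaki, Pohoata and Zheng \cite{MPZ} obtained exponentially many values of the chromatic polynomial at every fixed real argument other than $0,1,2$. To our knowledge, no superexponential lower bound for $N_\varphi$ or $N_\theta$ was known. Neither planar graphs nor a single evaluation at a fixed integer can give one. Bollob\'as, Pebody and Riordan \cite{BPR} conjectured that almost all graphs are determined by their chromatic polynomial, and also by their Tutte polynomial. Corollary~\ref{cor:density} is a logarithmic counting analogue for sparse graphs. It does not prove their conjectures.

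The difficulty is that each edge has to contribute about $\log d$ bits, while each coefficient of the polynomial holds only $O(d)$ bits. We arrange almost all edges in about $\log^2 d$ layers. Each layer is read from its own Taylor coefficient at $2$, by means of one set of auxiliary graphs shared by all layers. Several ingredients are standard. The series and parallel rules are surveyed in \cite{Sokal}. Simulating edge weights by two-terminal graphs is a familiar technique in complexity theory \cite{JVW,GJ,BHR}. Our expansion of the flow polynomial is a loop series in the sense of Chertkov and Chernyak \cite{CC}. The new part is the layered encoding.

The article proceeds as follows. Section~\ref{sec:prelim} collects notation and the counting lemmas behind the upper bounds. In Section~\ref{sec:networks} we build small two-terminal graphs with prescribed behavior at $2$. In Section~\ref{sec:pinned} we attach them to a graph and expand the resulting polynomials. Section~\ref{sec:patterns} describes the contents of one layer, and Section~\ref{sec:encoding} shows that all layers can be recovered. The main results are derived in Section~\ref{sec:consequences}. Section~\ref{sec:integral} discusses the integral polynomials, for which the problem remains open.

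\section{Preliminaries from Graph Theory}
\label{sec:prelim}

Graphs are finite and may have loops and parallel edges. For a graph $G=(V,E)$ we write $\kappa(G)$ for the number of components and call $|E|-|V|+\kappa(G)$ the \defn{cycle rank}. If $A\subset E$, then $V(A)$ is the set of ends of edges in $A$, and we regard $A$ as the graph $(V(A),A)$. Logarithms are natural, $[k]=\{1,\ldots,k\}$, and implied constants are absolute unless stated otherwise.

The \defn{modular flow polynomial} $\mFlow_G(k)$ and the \defn{modular tension polynomial} $\mTension_G(k)$ count the nowhere-zero $\mathbb{Z}_k$-flows and $\mathbb{Z}_k$-tensions of $G$. Until Section~\ref{sec:integral} we omit the word ``modular''. We have $\mTension_G=\chi_G/k^{\kappa(G)}$, where $\chi_G$ is the chromatic polynomial. For positive integers $k$, and with $\delta$ the Kronecker symbol,
\begin{align}
\mFlow_G(k)&=k^{-|V|}\sum_{\sigma:V\to[k]}\ \prod_{uv\in E}\big(k\,\delta(\sigma_u,\sigma_v)-1\big)
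 =\sum_{A\subset E}(-1)^{|E\setminus A|}k^{|A|-|V|+\kappa(V,A)},\label{eq:flow}\\
\chi_G(k)&=\sum_{\sigma:V\to[k]}\ \prod_{uv\in E}\big(1-\delta(\sigma_u,\sigma_v)\big)
 =\sum_{A\subset E}(-1)^{|A|}k^{\kappa(V,A)}.\label{eq:chrom}
\end{align}
These formulas and the following facts are standard, see \cite{Sokal}. If $G$ has a bridge, then $\mFlow_G=0$. Otherwise $\mFlow_G$ is monic, and its degree is the cycle rank. We have $\mFlow_G(1)=0$ if $E\neq\emptyset$, and a cycle has flow polynomial $k-1$. Subdividing an edge does not change $\mFlow_G$. Both $\mFlow$ and $\mTension$ are multiplicative under disjoint union and under gluing two graphs at one vertex.

Throughout, we put
\[
\eps=k-2 .
\]
The \defn{order} of a rational function in $k$ is its order of vanishing at $k=2$, and $O(\eps^m)$ denotes a function of order at least $m$. We write $f\sim g$ if $f/g=1+O(\eps)$.

\begin{lem}
\label{lem:reduce}
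Every flow polynomial of degree $d\ge1$ is the flow polynomial of a connected graph of cycle rank $d$ with at most $2d$ vertices and at most $3d$ edges.
\end{lem}

\begin{proof}
Glue the components at a vertex and suppress the vertices of degree two. The graph has no bridge, so the result is a single loop or has minimum degree at least three. In the latter case $3|V|\le 2|E|=2(|V|+d-1)$, which gives both bounds.
\end{proof}

\begin{lem}
\label{lem:graphs}
Up to isomorphism there are at most $4^n\binom{n^2+d}{d}$ connected graphs with $n$ vertices and cycle rank $d$.
\end{lem}

\begin{proof}
There are fewer than $4^n$ trees on $n$ vertices up to isomorphism. Once a spanning tree is fixed, the other edges form a multiset of $d$ pairs of vertices.
\end{proof}

\section{Series-Parallel Networks}
\label{sec:networks}

A \defn{network} is a graph with two distinguished vertices, its \defn{terminals}, that is built from single edges by series and parallel composition. Its \defn{dual} $X^*$ is obtained by exchanging the two operations in the construction of $X$.

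Given a coloring of the vertices, an edge $uv$ has weight $k\,\delta(\sigma_u,\sigma_v)-1$ in the \defn{flow weighting} and weight $1-\delta(\sigma_u,\sigma_v)$ in the \defn{tension weighting}. Fix one of the two weightings. Color the terminals of $X$ and sum the product of the edge weights over all $k$-colorings of the other vertices. We call the result $\Zs_X$ if the terminals have equal colors and $\Zd_X$ if they do not. Both are polynomials in $k$.

The $k\times k$ matrix with diagonal entries $\Zs_X$ and all other entries $\Zd_X$ has the eigenvalues
\[
Z^+_X=\Zs_X+(k-1)\Zd_X \quad\text{and}\quad Z^-_X=\Zs_X-\Zd_X .
\]
Parallel composition multiplies these matrices entrywise, and series composition multiplies them as matrices. Hence $\Zs$ and $\Zd$ are multiplicative under parallel composition, and $Z^+$ and $Z^-$ are multiplicative under series composition. Whenever the denominators are nonzero polynomials we put $r_X=\Zd_X/\Zs_X$ and $t_X=Z^-_X/Z^+_X$. These ratios are related by
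\begin{equation}
\label{eq:rt}
t_X=\frac{1-r_X}{1+(k-1)r_X},\qquad r_X=\frac{1-t_X}{1+(k-1)t_X}.
\end{equation}

\begin{lem}
\label{lem:dual}
The pair $(\Zs,\Zd)$ of $X^*$ in the tension weighting is a power of $k$ times the pair $(Z^+,Z^-)$ of $X$ in the flow weighting.
\end{lem}

\begin{proof}
For a single edge the two pairs are $(0,1)$ and $(0,k)$. The claim is preserved by series composition of the networks $X$. Since $Z^++(k-1)Z^-=k\Zs$ and $Z^+-Z^-=k\Zd$, it is equivalent to the claim that $(Z^+,Z^-)$ of $X^*$ is a power of $k$ times $(\Zs,\Zd)$ of $X$. In this form it is preserved by parallel composition.
\end{proof}

We expand at $k=2$ because, near this point, networks can add as well as multiply. This lets us prescribe a leading term at logarithmic cost.

\begin{prop}
\label{prop:networks}
Let $m,\mu,\nu$ be positive integers with $\mu\le\nu$. For each of the two weightings there is a network $X$ with $O(m+\log\nu)$ edges such that $\Zs_X\ne0$ and
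\[
r_X\sim\frac{\mu}{\nu}\Big(\frac{\eps}{2}\Big)^m .
\]
\end{prop}

\begin{proof}
We work in the flow weighting, where a single edge has $\Zs=k-1$ and $r=-1/(k-1)$. Each time we pass between $r$ and $t$, the leading terms below show that the denominator in (\ref{eq:rt}) is nonzero. So all ratios that occur are defined.

Say that a network has \defn{type} $\mu$ if $t\sim\mu\eps$. By (\ref{eq:rt}) this is equivalent to $r=1-2\mu\eps+O(\eps^2)$. Thus types add under parallel composition. Two parallel edges have $r=(k-1)^{-2}$ and hence type $1$.

If we put a single edge in parallel with a network of type $\nu$, then $1+(k-1)r\sim2\nu\eps$ and $1-r\sim 2$. So the result has $t\sim1/(\nu\eps)$. Composing it in series with a network of type $\mu$ gives a network with
\begin{equation}
\label{eq:quotient}
t\sim\mu/\nu .
\end{equation}
In particular, there is a network with seven edges and $t\sim2$. Series composition with it doubles the type. We can therefore double the type, or increase it by one, at the cost of at most seven edges. By binary expansion, each positive integer $\mu$ is the type of a network with $O(\log 2\mu)$ edges. So (\ref{eq:quotient}) can be achieved with $O(\log 2\mu\nu)$ edges, for arbitrary positive integers $\mu$ and $\nu$.

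Let $Y$ be the series composition of two parallel edges with three parallel edges. Then
\[
t_Y=\frac{k-2}{k-1}\cdot\frac{k^2-3k+3}{(k-1)(k-2)},
\qquad
r_Y=\frac{k-2}{(k-1)(k^2-2k+2)}\sim\frac{\eps}{2}.
\]
If $\mu=\nu$, let $X$ consist of $m$ copies of $Y$ in parallel. If $\mu<\nu$, add in parallel a network with $t\sim(\nu-\mu)/(\nu+\mu)$. That network has $r\sim\mu/\nu$ by (\ref{eq:rt}). This proves the claim for the flow weighting.

Finally, compose $m$ networks of type $1$ in series with a network that has $t\sim\mu/(2^m\nu)$. The result has $O(m+\log\nu)$ edges, $Z^+\neq0$ and $t\sim(\mu/\nu)(\eps/2)^m$. By Lemma~\ref{lem:dual}, its dual proves the claim for the tension weighting.
\end{proof}

\section{Pinned Graphs}
\label{sec:pinned}

Let $H$ be a simple graph, and let a network $X_v$ be given for each vertex $v$ of $H$. We abbreviate $\Zs_{X_v}$ and $r_{X_v}$ to $\Zs_v$ and $r_v$. In this section we assume that $\Zs_v\neq0$ and $r_v=O(\eps)$ in the weighting under consideration.

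The \defn{flow pinning} of $H$ is obtained by adding a vertex $o$ and gluing in each $X_v$ with terminals $v$ and $o$.

\begin{lem}
\label{lem:flow-expansion}
Let $G$ be the flow pinning of $H$. Use the flow weighting, and put
\[
\rho=-\frac1{k-1},\qquad z_v=(k-1)\,\rho^{\deg_H v}\,r_v,\qquad u_v=\frac{z_v}{1+z_v}.
\]
Then
\[
\mFlow_G(k)=k^{1-|V(G)|}(k-1)^{|E(H)|}\prod_{v\in V(H)}\Zs_v\,(1+z_v)\ \cdot
\sum_{A\subset E(H)}k^{|A|}\,\mFlow_A(k-1)\prod_{v\in V(A)}u_v .
\]
\end{lem}

\begin{proof}
It suffices to prove the identity for large integers $k$. In (\ref{eq:flow}), fix the color of $o$ at the cost of a factor $k$. Let $U$ be the set of vertices of $H$ whose color differs from that of $o$. Summing over the inner vertices of the networks gives $\prod_v\Zs_v\cdot\prod_{v\in U}r_v$.

Divide the weight of each edge of $H$ by $k-1$. An edge with no end in $U$ then has weight $1$, and an edge with one end in $U$ has weight $\rho$. An edge $vw$ with both ends in $U$ has weight $1$ or $\rho$ according as the colors agree or not. In both cases this weight equals
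\[
\rho^2\Big(1+k\big((k-1)\,\delta(\sigma_v,\sigma_w)-1\big)\Big).
\]
Expand the product of these expressions and sum over the colorings of $U$ with the remaining $k-1$ colors. By (\ref{eq:flow}), applied with $k-1$ colors, the result is
\[
(k-1)^{|U|}\prod_{v\in U}\rho^{\deg_Hv}\sum_{A\subset E(H[U])}k^{|A|}\,\mFlow_A(k-1).
\]
Now multiply by $\prod_{v\in U}r_v$, sum over $U$, and use
\[
\sum_{U\supset V(A)}\ \prod_{v\in U}z_v=\prod_{v\in V(H)}(1+z_v)\prod_{v\in V(A)}u_v. \qedhere
\]
\end{proof}

Now suppose that $H$ is bipartite with classes $V_1$ and $V_2$. The \defn{tension pinning} of $H$ is obtained by adding two adjacent vertices $o_1,o_2$ and joining each $v\in V_i$ to $o_{3-i}$ by an edge and to $o_i$ by the network $X_v$.

\begin{lem}
\label{lem:tension-expansion}
Let $G$ be the tension pinning of $H$. Use the tension weighting, and put $u_v=r_v/(1+\eps r_v)$. Then
\[
\mTension_G(k)=(k-1)\prod_{v\in V(H)}\Zs_v\,(1+\eps r_v)\ \cdot
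\sum_{A\subset E(H)}(-1)^{|A|}\eps^{\kappa(A)}\prod_{v\in V(A)}u_v .
\]
\end{lem}

\begin{proof}
Give $o_i$ the color $i$, at the cost of a factor $k(k-1)$. In a proper coloring, each $v\in V_i$ has color $i$ or one of the colors $3,\ldots,k$. Let $U$ be the set of vertices of the second kind. An edge of $H$ that does not lie inside $U$ is then automatically properly colored. Hence
\[
\chi_G(k)=k(k-1)\prod_{v\in V(H)}\Zs_v\ \sum_{U\subset V(H)}\chi_{H[U]}(k-2)\prod_{v\in U}r_v .
\]
By (\ref{eq:chrom}) we have $\chi_{H[U]}(\eps)=\sum_{A\subset E(H[U])}(-1)^{|A|}\eps^{\kappa(A)+|U\setminus V(A)|}$. Exchange the two sums, and divide by $k$ as $G$ is connected.
\end{proof}

\section{Patterns and Their Signatures}
\label{sec:patterns}

Let $n$ and $\Delta$ be positive integers, and put $N=n\Delta$. We use two index sets of size $N$, namely $I=[N]$ and $J=\{0,\ldots,\Delta-1\}\times[n]$.

\begin{definition}
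A \defn{pattern} is a set
\[
B=\{(i,(\ell,\pi_\ell(i)))\mid i\in I,\ 0\le\ell<\Delta\}\subset I\times J,
\]
where each $\pi_\ell:I\to[n]$ is a map all of whose fibers have size $\Delta$.
\end{definition}

A pattern is the edge set of a $\Delta$-regular bipartite graph with classes $I$ and $J$. Since $N!\ge(N/e)^N$ and $\Delta!\le\Delta^\Delta$, the number of patterns is
\begin{equation}
\label{eq:patterns}
\Big(\frac{N!}{(\Delta!)^n}\Big)^{\Delta}\ \ge\ \Big(\frac ne\Big)^{N\Delta}.
\end{equation}

From now on $N$ is large. By Chebyshev's estimate there are at least $2N$ primes up to $N^2$, so we can fix distinct primes $p_1,\ldots,p_N$ with $n<p_i\le N^2$. For $i\in I$ and $j=(\ell,w)\in J$ define
\[
\alpha_i=p_i^{-\Delta},\qquad \beta_j=w\,(n+1)^{\ell-\Delta}.
\]
These are rational numbers in $(0,1)$ with denominators at most $N^{2\Delta}$. The \defn{signature} of a pattern $B$ is
\[
\sig(B)=\sum_{(i,j)\in B}\alpha_i\beta_j .
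\]

\begin{lem}
\label{lem:signature}
Distinct patterns have distinct signatures.
\end{lem}

\begin{proof}
Put $n_i=\sum_\ell\pi_\ell(i)(n+1)^\ell$. Then $0\le n_i<(n+1)^\Delta\le p_i^\Delta$ and
\[
(n+1)^\Delta\,\sig(B)=\sum_{i\in I}\frac{n_i}{p_i^\Delta}.
\]
Multiplying by $\prod_{i'} p_{i'}^\Delta$ and reducing modulo $p_i^\Delta$ determines $n_i$. The values $\pi_\ell(i)$ are the digits of $n_i$ in base $n+1$.
\end{proof}

\section{Encoding Patterns in Polynomials}
\label{sec:encoding}

Let $L$ be a positive integer and let $\BB=(B_1,\ldots,B_L)$ be a sequence of patterns. We define a graph $H(\BB)$ as follows. It has \defn{address vertices} $a_i$ and $b_j$ and \defn{layer vertices} $x_{g,i}$ and $y_{g,j}$, where $i\in I$, $j\in J$ and $g\in[L]$. We call $g$ the \defn{layer}. The edges are
\begin{enumerate}
\item $a_ix_{g,i}$ and $b_jy_{g,j}$ for all $i$, $j$ and $g$;
\item the \defn{data edges} $x_{g,i}y_{g,j}$ for all $g$ and all $(i,j)\in B_g$.
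\end{enumerate}
The graph $H(\BB)$ is bipartite, with the vertices $x_{g,i}$ and $b_j$ forming one class. Let $H^+(\BB)$ arise from it by adding a vertex $h$ adjacent to all address vertices. In both graphs the vertex degrees do not depend on $\BB$.

For each of the two weightings, Proposition~\ref{prop:networks} provides networks $X_v$ with
\begin{equation}
\label{eq:orders}
r_h\sim\frac\eps2,\qquad r_{a_i}\sim\alpha_i\,\frac\eps2,\qquad r_{b_j}\sim\beta_j\,\frac\eps2,\qquad
r_{x_{g,i}}=r_{y_{g,j}}\sim\Big(\frac\eps2\Big)^{g+3}.
\end{equation}
We choose them independently of $\BB$, and use the same network for all vertices of one layer. Let $G_\varphi(\BB)$ be the flow pinning of $H^+(\BB)$, and let $G_\theta(\BB)$ be the tension pinning of $H(\BB)$.

\begin{lem}
\label{lem:size}
The graphs $G_\varphi(\BB)$ and $G_\theta(\BB)$ are connected and have $LN\Delta$ data edges. Their numbers of vertices and of other edges do not depend on $\BB$ and are $O(L^2N+N\Delta\log N)$.
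\end{lem}

\begin{proof}
Each of the $2LN$ layer vertices carries a network with $O(L)$ edges. Each of the $2N$ address vertices carries one with $O(\Delta\log N)$ edges. Apart from these and the data edges, there are $O(LN)$ edges. The graphs remain connected when the data edges are deleted, so the same bound applies to the vertices.
\end{proof}

Notice that the expensive networks sit on the address vertices, and their cost is not multiplied by $L$. The next theorem shows that they nevertheless serve all layers.

\begin{thm}
\label{thm:encoding}
The flow polynomials of the graphs $G_\varphi(\BB)$ are nonzero and pairwise distinct. The same holds for the tension polynomials of the graphs $G_\theta(\BB)$.
\end{thm}

\begin{proof}
In Lemmas~\ref{lem:flow-expansion} and~\ref{lem:tension-expansion}, the functions $u_v$ and the factor in front of the sum over $A$ do not depend on $\BB$, and this factor is nonzero. Let $\Sigma(\BB)$ denote the sum over $A$. The empty set contributes $1$. If $A\neq\emptyset$, then both $\mFlow_A(k-1)$ and $\eps^{\kappa(A)}$ vanish at $k=2$. Moreover, $u_v$ has the same order as $r_v$. So in both expansions
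\begin{equation}
\label{eq:term-order}
\text{the term of $A\ne\emptyset$ has order at least }\ 1+\sum_{v\in V(A)}(\text{order of }r_v).
\end{equation}
In particular $\Sigma(\BB)\sim1$, and the polynomials are nonzero.

Let $\BB\neq\BB'$, let $g$ be minimal with $B_g\neq B'_g$, and put $M=g+3$. We show that $\Sigma(\BB)\neq\Sigma(\BB')$. Call $A$ \defn{late} if it contains a data edge of some layer $g'\ge g$. The sets that are not late are the same for $\BB$ and $\BB'$, and their terms cancel.

Suppose that $A$ is late and $V(A)$ contains at least three layer vertices. For two of them $r_v$ has order at least $M$, and for a third it has order at least $4$. By (\ref{eq:term-order}) the term of $A$ is $O(\eps^{2M+5})$.

It remains to consider the sets $A$ that contain a data edge $xy=x_{g',i}y_{g',j}$ with $g'\ge g$ and meet no other layer vertex.

\emph{Flows.} The term of $A$ vanishes if $A$ has a vertex of degree one, so assume that it has none. Then $A$ contains $a_ix$ and $b_jy$, and consequently also $ha_i$ and $hb_j$. Any further address vertex would have $h$ as its only neighbor in $A$. Hence $A$ is the five-cycle $h\,a_i\,x\,y\,b_j$, and its term is
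\[
k^5(k-2)\,u_h\,u_{a_i}u_{b_j}u_xu_y .
\]
We have $u_v\sim(-1)^{\deg v}r_v$. The signs cancel, because $\deg a_i=\deg b_j$, $\deg x=\deg y$ and $\deg h=2N$. By (\ref{eq:orders}) the term has order at least $2M+6$ if $g'>g$. If $g'=g$, its leading part is $64\,\alpha_i\beta_j(\eps/2)^{2M+4}$. Therefore
\[
\Sigma(\BB)-\Sigma(\BB')=64\,\big(\sig(B_g)-\sig(B'_g)\big)\Big(\frac\eps2\Big)^{2M+4}+O(\eps^{2M+5}).
\]
This is nonzero by Lemma~\ref{lem:signature}.

\emph{Tensions.} Every edge of $H(\BB)$ has an end that is a layer vertex. So $A$ is one of the four subsets of the path $a_i\,x\,y\,b_j$ that contain $xy$. Their terms add up to
\[
-\eps\,u_xu_y\,(1-u_{a_i})(1-u_{b_j}).
\]
The product $u_xu_y$ depends only on $g'$. Since patterns are $\Delta$-regular, the sum of $1-u_{a_i}-u_{b_j}$ over $(i,j)\in B_{g'}$ does not depend on $B_{g'}$. Thus only the parts $-\eps\,u_xu_yu_{a_i}u_{b_j}$ survive in the difference. We have $u_v\sim r_v$, so these have order at least $2M+5$ if $g'>g$. Therefore
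\[
\Sigma(\BB)-\Sigma(\BB')=-2\,\big(\sig(B_g)-\sig(B'_g)\big)\Big(\frac\eps2\Big)^{2M+3}+O(\eps^{2M+4}),
\]
which is again nonzero by Lemma~\ref{lem:signature}.
\end{proof}

\section{Enumerative Consequences}
\label{sec:consequences}

We can now prove the main result. Recall that $N_\varphi(d)$ counts the flow polynomials of degree $d$, and that $N_\theta(d)$ counts the tension polynomials of graphs with at most $d$ edges.

\begin{thm}
\label{thm:main}
There are constants $c,C>0$ such that, for all sufficiently large $d$, both $N_\varphi(d)$ and $N_\theta(d)$ lie between $(c\,d/\log^8d)^d$ and $(C\,d)^d$. In particular, both are $d^{(1-o(1))d}$.
\end{thm}

\begin{proof}
For the upper bounds it suffices to count connected graphs with at most $2d$ vertices and cycle rank at most $d$. For flows this is Lemma~\ref{lem:reduce}. For tensions, glue the components at a vertex. By Lemma~\ref{lem:graphs} there are at most
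\[
2d\,(d+1)\,4^{2d}\binom{4d^2+d}{d}\le 2d\,(d+1)\big(16e(4d+1)\big)^d
\]
such graphs.

For the lower bounds put $\lambda=\lceil\log d\rceil$, $L=\lambda^2$ and $\Delta=\lambda^3$. For $n\le d/\lambda^8$, the graphs of Section~\ref{sec:encoding} have $D=LN\Delta=\lambda^8n$ data edges. As $\log N\le\lambda$, Lemma~\ref{lem:size} bounds the numbers of their vertices and of their other edges by $C_0D/\lambda$, with an absolute constant $C_0$. Choose $n$ maximal with $(1+C_0/\lambda)\lambda^8n\le d$. Then the graphs have at most $d$ edges, and for large $d$
\[
D=d-O(d/\lambda),\qquad n\ge\frac{d}{2\lambda^8}.
\]
By Theorem~\ref{thm:encoding} and (\ref{eq:patterns}), each of the two families has at least
\[
\Big(\frac ne\Big)^{D}\ge\Big(\frac{d}{2e\lambda^8}\Big)^{d}\,d^{-O(d/\lambda)}
=\Big(\frac{d}{2e\lambda^8}\Big)^{d}e^{-O(d)}
\]
distinct nonzero polynomials. This is the bound for $N_\theta(d)$. The graphs $G_\varphi(\BB)$ all have the same cycle rank, which is at most $d$. Adding the same number of loops to each of them multiplies the flow polynomials by a common power of $k-1$ and makes their degree equal to $d$.
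\end{proof}

Almost all edges in this construction are data edges, while the number of vertices is negligible. So we are free to prescribe the density.

\begin{cor}
\label{cor:density}
Fix $\xi>1$ and consider the connected simple graphs with $n$ vertices and $\lfloor\xi n\rfloor$ edges. The numbers of their isomorphism classes, of their Tutte polynomials, of their chromatic polynomials and of their flow polynomials are all
\[
\exp\big((\xi-1)\,n\log n+O(n\log\log n)\big),
\]
where the implied constant depends on $\xi$.
\end{cor}

\begin{proof}
The cycle rank is $d=\lfloor\xi n\rfloor-n+1$, and Lemma~\ref{lem:graphs} gives the upper bound. On this class of graphs the Tutte polynomial determines the other two, so we need the lower bound only for flow and chromatic polynomials.

Take the two families with at most $d$ edges from the proof of Theorem~\ref{thm:main}, before any loops are added. Parallel edges occur only inside the networks. For flows, subdivide every network edge. For tensions, delete repeated edges. The polynomials do not change, and the graphs become simple. They have $O(d/\log d)$ vertices, and their cycle rank lies between $d-O(d/\log d)$ and $d-1$. Within each family these two numbers are constant.

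For large $n$, a cycle with $O(n/\log n)$ chords can supply the missing vertices and the missing cycle rank. Glue such a simple graph to one vertex of each member of the family. This multiplies all the polynomials by the same nonzero factor, so they remain distinct.
\end{proof}

We now compare Theorem~\ref{thm:main} with what bounds on the coefficients can detect. Call a linear functional on the polynomials of degree at most $d$ \defn{valid} if it is nonnegative on every flow polynomial of degree $d$. Examples are the coefficients with their alternating signs and the evaluations at positive integers. As flow polynomials are monic, affine inequalities also give valid functionals. This includes the linear ones among the $g$-constraints of Breuer and Dall \cite{BD}.

\begin{thm}
\label{thm:hull}
Let $d$ be sufficiently large, and let $Q=(k-1)(k-2)^{d-1}$. There are at least $e^{d^2/20}$ monic integer polynomials $p$ of degree $d$ that are not flow polynomials, that lie in the convex hull of the flow polynomials of degree $d$, and that satisfy
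\[
|\Lambda(p)-\Lambda(Q)|\le e^{-d/10}\Lambda(Q)\quad\text{for every valid functional }\Lambda .
\]
The total number of integer polynomials in this convex hull is $2^{\Theta(d^2)}$.
\end{thm}

\begin{proof}
Put $s=d-2$ and $\tau=e^{-d/10}$. For $0\le j\le s$ let
\[
R_j=(k-1)^j(k-3)^{s-j},\qquad Q_j=(k-1)(k-2)R_j,\qquad \omega_j=2^{-s}\binom sj .
\]
Each $Q_j$ is a flow polynomial. Indeed, three parallel edges give $(k-1)(k-2)$, expanding a vertex of degree three into a triangle multiplies by $k-3$, and adding a loop multiplies by $k-1$. By the binomial theorem, $Q=\sum_j\omega_jQ_j$.

Let $j_0=\lfloor s/2\rfloor$, so that $\omega_{j_0}\ge1/(s+1)$. In the $s$-dimensional space of polynomials of degree less than $s$, consider the parallelepiped
\[
K=\Big\{\sum_{j\ne j_0}\zeta_j\,(R_j-R_{j_0})\ \Big|\ |\zeta_j|\le\frac{\tau\,\omega_j}{s+1}\Big\}.
\]
For $f\in K$, put $\zeta_{j_0}=-\sum_{j\neq j_0}\zeta_j$ and $p=Q+(k-1)(k-2)f$. Then
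\[
p=\sum_j(\omega_j+\zeta_j)\,Q_j,\qquad \sum_j\zeta_j=0,\qquad |\zeta_j|\le\tau\omega_j\ \text{ for all }j .
\]
So $p$ lies in the convex hull, and $|\Lambda(p)-\Lambda(Q)|\le\tau\sum_j\omega_j\Lambda(Q_j)=\tau\Lambda(Q)$ for every valid $\Lambda$.

We count the integer polynomials in $K$ by the argument of Blichfeldt and van der Corput. By averaging, some translate of $\frac12K$ contains at least $2^{-s}\vol(K)$ of them. Subtracting one of these from each yields as many in $K$.

In the basis of powers of $k-1$, the matrix of $R_0,\ldots,R_s$ is triangular with diagonal entries $(-2)^{s-j}$. As the $R_j$ are monic, the differences $R_j-R_{j_0}$ have determinant $\pm2^{s(s+1)/2}$. Hence
\[
2^{-s}\vol(K)\ \ge\ 2^{s(s+1)/2}\Big(\frac{\tau}{s+1}\Big)^{s}\prod_{j=0}^s\omega_j
\ =\ 2^{-s(s+1)/2}\Big(\frac{\tau}{s+1}\Big)^{s}\prod_{j=0}^s\binom sj .
\]
Stirling's formula gives $\log\prod_j\binom sj=s^2/2+O(s\log s)$. So the logarithm of the right-hand side is
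\[
\Big(\frac{1-\log2}{2}-\frac1{10}\Big)d^2+O(d\log d),
\]
and the constant in parentheses exceeds $0.053$. By Theorem~\ref{thm:main}, at most $(Cd)^d$ of the resulting polynomials $p$ are flow polynomials. This proves the first claim.

By Lemma~\ref{lem:reduce} and (\ref{eq:flow}), the coefficients of a flow polynomial of degree $d$ have absolute value at most $2^{3d}$. So the convex hull contains at most $2^{O(d^2)}$ integer polynomials.
\end{proof}

Thus the flow polynomials make up a fraction $2^{-\Theta(d^2)}$ of the integer points in their own convex hull.

\section{The integral case}
\label{sec:integral}

The integral flow and tension polynomials count nowhere-zero flows and tensions with values in $\{-k+1,\ldots,k-1\}$, see \cite{BD}. They are multiplicative under gluing at a vertex, and the integral flow polynomial is invariant under subdivision and has the cycle rank as its degree. So the upper bounds of Theorem~\ref{thm:main} hold for them with the same proof.

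We have not proved the corresponding lower bounds. Our argument rests on the fact that a network is described by the two polynomials $\Zs$ and $\Zd$. In the integral case the weight of a network depends on the value of the flow or tension between its terminals, and Proposition~\ref{prop:networks} has no evident analogue.

Two questions also remain in the modular case. Our graphs have vertices of unbounded degree, so we do not obtain a superexponential bound for cubic graphs. Moreover, the two sides of Theorem~\ref{thm:main} differ by a factor $(\log d)^{O(d)}$. We expect that the upper bound is the truth, that is, that $N_\varphi(d)=d!\,e^{O(d)}$.

\end{document}
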